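\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Simultaneous recovery in semilinear transport equations]{Simultaneous recovery of all coefficients in semilinear transport equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the time-dependent semilinear transport equation with scattering on a convex Euclidean domain or a non-trapping Riemannian manifold. We show that the map from small initial data to the outgoing flux determines the absorption, the scattering kernel and the nonlinearity simultaneously, in the optimal time and with interior Lipschitz stability. No symmetry, support or sign conditions are needed. If the nonlinearity is analytic and the kernel is either known or continuous almost everywhere, then the flux produced by one generic continuous initial datum is already enough. A counterexample shows that a strictly positive datum need not be enough, even for a linear equation with a known kernel.
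\end{abstract}

\maketitle

\section{Introduction}

This article concerns an inverse problem for the semilinear transport equation with scattering. Let $M$ be either a bounded convex domain in $\R^d$ with smooth boundary, or the interior of a compact non-trapping Riemannian manifold of dimension $d$ with smooth strictly convex boundary. In both cases $d\ge2$. We write $SM$ for the unit sphere bundle, $X$ for the geodesic vector field, and $\p_+SM$, $\p_-SM$ for the sets of outgoing and incoming unit vectors over $\p M$. For $T>0$, let
\[
SM^2:=\{(x,v',v):\,x\in M,\ v',v\in S_xM\},\quad SM_T:=(0,T)\times SM,\quad \p_\pm SM_T:=(0,T)\times\p_\pm SM .
\]
We consider the problem
\begin{align}\label{eq:main}
\left\{\begin{array}{rcll}
\p_tf+Xf+\sigma f+N(x,v,f)&=&Kf&\hbox{in }SM_T,\\
f&=&h&\hbox{on }\{0\}\times SM,\\
f&=&0&\hbox{on }\p_-SM_T.
\end{array}\right.
\end{align}
Here $\sigma=\sigma(x,v)$ is the absorption coefficient, and
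\[
Kf(t,x,v):=\int_{S_xM}\mu(x,v',v)f(t,x,v')\,dv',
\]
where $\mu$ is the scattering kernel and $dv'$ has total mass one. For small $h\in L^\infty(SM)$ the measurement is
\[
\A_{\sigma,\mu,N}(h):=f|_{\p_+SM_T}\in L^\infty(\p_+SM_T).
\]
We ask whether $\A_{\sigma,\mu,N}$ determines $\sigma$, $\mu$ and $N$ together, and how many initial data are needed. Nonlinear terms in transport equations model multi-photon absorption in optical and photoacoustic imaging, see \cite{LRZ,RZ,SZ}.

For the linear equation, much is known about the albedo operator, which maps all incoming data to outgoing data. See \cite{CS,BJ} for the Euclidean case and \cite{McD,Rezig} for manifolds. When $\sigma$ depends on $v$, that operator can determine the coefficients only up to a gauge \cite{ST}. Problems with one nonzero initial datum have been treated by the Carleman estimate method of Bukhgeim and Klibanov \cite{BK}. For a known kernel, $\sigma$ is recovered in \cite{KP} under a symmetry condition in $v$, and in \cite{MY14} when the velocities lie in a half-space. The preprint \cite{MY20} states the result of \cite{MY14} without this restriction, for velocities in an open subset of $\R^d$; see Remark~\ref{rk:counter}. A weak absorption $\sigma(x)$ is recovered from one generic illumination in \cite{Acosta}, again for a known kernel. Coefficients in a finite-dimensional space are recovered from finitely many measurements in \cite{Cip}, and \cite{ASS} shows that one random input identifies a finite-dimensional unknown in several other inverse problems.

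The closest earlier work is that of Lai, Uhlmann and Zhou \cite{LUZ}, who study the same operator $\A_{\sigma,\mu,N}$ for large $T$. In the Euclidean case they recover $\sigma$ and an analytic $N$. They assume that $\mu$ is known, and that $\sigma$, $\mu(\cdot,\cdot,v)$ and the Taylor coefficients of $N$ are even in the velocity and vanish near an equator of the sphere. If instead $\sigma$ is known, they recover a factor $\tilde\mu(x,v)$ of the kernel. On manifolds they assume $\mu=0$, because their Carleman weight does not control the scattering term \cite[Remark~4.1]{LUZ}. Later work treats a time-dependent power nonlinearity with known $\sigma$ and $\mu$ \cite{LZ}, and the BGK model \cite{LZ26}.

We use neither Carleman estimates nor linearization in the amplitude. Our strategy is to compare a solution with its own time shifts, which are again solutions. When all small data are available, this reveals $\p_tf|_{t=0}$, from which the coefficients can be read off as in \cite{BK}. When there is only one rough datum, the normalized differences $f(t+\theta)-f(t)$ approximately solve the linearized equation, and different scales $\theta$ act as different experiments. Several ingredients come from elsewhere. Packing infinitely many singular probes into one source is an idea used for the wave equation in \cite{HLO,FK}. The separation of ballistic, single and multiple scattering is the method of \cite{CS}, and the regularizing effect of repeated scattering goes back at least to \cite{Vidav}. The last step of the uniqueness proof uses Nagumo's weighted norms, as in \cite{Walter}.

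\subsection{Main results}
Let $D$ be the supremum of the lengths of geodesics in $M$, so that $D=\operatorname{diam}M$ in the Euclidean case. For $R\ge1$, let $\mathcal C_R$ be the class of triples $(\sigma,\mu,N)$ of real Borel functions such that $|\sigma|\le R$, $|\mu|\le R$ and
\[
N(x,v,0)=\p_zN(x,v,0)=0,\qquad |N(x,v,z)-N(x,v,z')|\le R|z-z'|\quad\hbox{for }|z|,|z'|\le1/R .
\]
For such triples, $\A_{\sigma,\mu,N}(h)$ is defined when $\|h\|_{L^\infty}\le\delta_0:=e^{-3R(T+1)}/(2R)$, see Proposition~\ref{prop:forward}. Given two triples, we write $\A_j:=\A_{\sigma_j,\mu_j,N_j}$. Equalities between coefficients are understood almost everywhere in $SM$ or $SM^2$.

\subsubsection{Inverse problem with all small initial data}

\begin{theorem}\label{thm:all}
Let $T\ge D$, $0<\delta\le\delta_0$ and $(\sigma_j,\mu_j,N_j)\in\mathcal C_R$ for $j=1,2$. If $\A_1(h)=\A_2(h)$ whenever $\|h\|_{L^\infty}\le\delta$, then
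\[
\sigma_1=\sigma_2\ \hbox{ in }SM,\qquad \mu_1=\mu_2\ \hbox{ in }SM^2,\qquad N_1=N_2\ \hbox{ in }SM\times[-\delta,\delta].
\]
More generally, let $\mathcal D:=\A_1-\A_2$. Suppose that, for data of norm at most $\delta$,
\begin{align}\label{eq:data}
\|\mathcal D(h)-\mathcal D(h')\|_{L^\infty}\le\mathcal E\|h-h'\|_{L^\infty},\qquad
\|\p_t\mathcal D(h)\|_{L^\infty}\le\mathcal E\|Xh\|_{L^\infty},
\end{align}
where the second bound is required only for $h\in C_c^\infty(SM)$. Then, for almost every $(x,v)$,
\begin{align}\label{eq:stability}
|\sigma_1-\sigma_2|(x,v)+\int_{S_xM}|\mu_1-\mu_2|(x,v',v)\,dv'+\sup_{0<|z|\le\delta}\frac{|N_1-N_2|(x,v,z)}{|z|}\le\frac{C\mathcal E}{\dist(x,\p M)},
\end{align}
with $C$ depending only on $M$, $T$ and $R$.
\end{theorem}

\begin{remark}
If the $N_j$ are analytic in $z\in\R$, then $N_1=N_2$ for all $z$. Thus Theorem~\ref{thm:all} contains Theorems~1.1 and~1.3 of \cite{LUZ}. The time and the range of $z$ are both optimal. Indeed, let $\mu=0$. If $T<D$, the values of $\sigma$ on the nonempty open set of vectors that need time greater than $T$ to exit do not affect the data. If $z(\sigma z+N)\ge0$, the solutions never leave $[-\delta,\delta]$.
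\end{remark}

\subsubsection{Inverse problem with a single measurement}
Let $\mathcal C_R^\omega\subset\mathcal C_R$ consist of the triples for which each $N(x,v,\cdot)$ extends holomorphically to $|z|<1/R$, with $|\p_zN|\le R$ there. The analytic nonlinearities of \cite{LUZ} have this property for some $R$. Let $\mathcal H$ be the Banach space of continuous functions on $S\overline M$ that vanish on $\p_-SM$. A subset is \emph{residual} if it contains a countable intersection of dense open sets. By Baire's theorem such a subset is dense.

\begin{theorem}\label{thm:one}
There is a residual set $\mathcal R\subset\mathcal H$, depending only on $M$ and invariant under multiplication by positive constants, with the following property. For $T\ge D$ and $R\ge1$ there is $\delta_1=\delta_1(M,T,R)>0$ such that the following holds. Let $(\sigma_j,\mu_j,N_j)\in\mathcal C_R^\omega$, $j=1,2$, and suppose that $\mu_1-\mu_2$ is continuous at almost every point of $SM^2$. If
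\[
\A_1(h)=\A_2(h)\qquad\hbox{for one }h\in\mathcal R\hbox{ with }\|h\|_{L^\infty}\le\delta_1,
\]
then $\sigma_1=\sigma_2$, $\mu_1=\mu_2$, and $N_1=N_2$ for $|z|<1/R$.
\end{theorem}

\begin{remark}
The set $\mathcal R$ does not depend on either triple, and no limit in the amplitude of $h$ is taken. Its nonnegative elements are residual in the nonnegative cone of $\mathcal H$. The hypothesis on $\mu_1-\mu_2$ holds if the kernel is known and merely bounded, as in \cite[Theorem~1.1]{LUZ}, or if it is unknown and piecewise continuous. We do not know whether this hypothesis can be removed, and we prove no stability estimate for a single measurement. Some rigidity of $N$ in $z$ is needed, since one solution samples $N(x,v,\cdot)$ only on the range of $f(\cdot,x,v)$.
\end{remark}

\subsubsection{Non-uniqueness for a positive datum}
The results based on Carleman estimates suggest that every regular, strictly positive datum should determine $\sigma$ when $\mu$ is known. This is false.

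\begin{theorem}\label{thm:counter}
Let $M$ be the unit ball of $\R^d$, $d\ge2$, and let $k\ge2$. There are a kernel $0\le\mu\in C_c^\infty(SM^2)$, coefficients $\sigma_1\ne\sigma_2$ in $C^k(S\overline M)$ with $\sigma_j\ge\sup\mu$, and $h\in C^k(S\overline M)$ with $\min h>0$, such that
\[
\A_{\sigma_1,\mu,0}(h)=\A_{\sigma_2,\mu,0}(h)\qquad\hbox{for every }T>0.
\]
There is also such an example in which, instead, $h\in\mathcal H\cap C^k(SM)$ and $h>0$ in $SM$.
\end{theorem}

\begin{remark}\label{rk:counter}
Hence genericity cannot be replaced by positivity in Theorem~\ref{thm:one}. Also, the restrictions on the velocity dependence in \cite[Proposition~3.4]{LUZ} cannot simply be deleted, and the analogue of \cite[Theorem~2.1]{MY20} for problem \eqref{eq:main} fails.
\end{remark}

Section~\ref{sec:prelim} treats the forward problem and shows that data with small support scatter little. Theorems~\ref{thm:all}, \ref{thm:one} and~\ref{thm:counter} are proved in Sections~\ref{sec:all}, \ref{sec:one} and~\ref{sec:counter}, respectively.

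\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and spaces}
We regard $\overline M$ as a subset of a closed Riemannian manifold $\widetilde M$ of dimension $d$, which is a large flat torus in the Euclidean case. We write $p=(x,v)$ and denote the geodesic flow of $\widetilde M$ by $\phi_tp=(\gamma_p(t),\dot\gamma_p(t))$. For $p\in SM$, let $\tau_\pm(p)$ be the first forward and backward exit times from $M$. Geodesics of $M$ meet $\p M$ transversally. Hence $\tau_\pm$ are smooth in $SM$, and
\begin{align}\label{eq:exit}
p\longmapsto(\tau_+(p),\phi_{\tau_+(p)}p)
\end{align}
is a diffeomorphism of $SM$ onto $\{(t,q):\,q\in\p_+SM,\ 0<t<\tau_-(q)\}$. In particular, a Borel subset of $SM$ is null if and only if it meets almost every geodesic in a set of length zero. From now on $T\ge D$, so that the image of \eqref{eq:exit} lies in $\p_+SM_T$.

We work with everywhere defined bounded Borel functions. The symbol $\|\cdot\|$ denotes the supremum, and $\|\cdot\|_{L^\infty}$ the essential supremum. Functions of $x$ are regarded as functions on $SM$. Unless stated otherwise, constants depend only on $M,T,R$. Let $U(t)h(p):=h(\phi_{-t}p)$ if $0\le t<\tau_-(p)$, and $U(t)h(p):=0$ otherwise. We write $Uh$ for the function $(t,p)\mapsto U(t)h(p)$, and set
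\[
\Delta_\theta h:=U(\theta)h-h,\quad \langle u\rangle:=\int_{S_xM}u\,dv,\quad Iu(t):=\int_0^tU(t-s)u(s)\,ds,\quad Ju:=I\langle u\rangle .
\]
Values on $\p_+SM$ are limits along characteristics. The operators $U$, $I$ and $K$ respect equality almost everywhere. So the $L^\infty$ classes of the solutions below, and of their traces, do not depend on the representatives chosen for the coefficients and data.

\subsection{Forward problem for the linear transport equation}
Let $c=c(t,p)$ satisfy $|c|\le2R$, and let $|\mu|\le R$. We consider $(\p_t+X+c)u=Ku$ with initial value $u_0$ and zero incoming data, that is,
\begin{align}\label{eq:linear}
u=Uu_0+I(Ku-cu),\qquad0\le t\le T.
\end{align}
Put $\mathcal L_cu_0(p):=u(\tau_+(p),\phi_{\tau_+(p)}p)$. Its ballistic and single scattering parts are $E_cu_0$ and $\mathcal S_cu_0$, where
\begin{align}
E_c(p)&:=\exp\Big(-\int_0^{\tau_+(p)}c(r,\phi_rp)\,dr\Big),\notag\\
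\mathcal S_cu_0(p)&:=\int_0^{\tau_+(p)}\!\!\int_{S_{\gamma_p(s)}M}e_c(p,s,w)\,\mu(\gamma_p(s),w,\dot\gamma_p(s))\,U(s)u_0(\gamma_p(s),w)\,dw\,ds,\label{eq:single}\\
e_c(p,s,w)&:=\exp\Big(-\int_0^sc(r,\phi_{r-s}(\gamma_p(s),w))\,dr-\int_s^{\tau_+(p)}c(r,\phi_rp)\,dr\Big).\notag
\end{align}
The factor $e_c$ is needed only where $s<\tau_-(\gamma_p(s),w)$.

\begin{proposition}\label{prop:linear}
Equation \eqref{eq:linear} has a unique bounded solution, and
\begin{gather}
\|u\|\le C\|u_0\|,\qquad\|\mathcal L_cu_0-\mathcal L_{c'}u_0\|\le C\|c-c'\|\,\|u_0\|,\label{eq:lin0}\\
\big\|J|u|\big\|+\|\mathcal L_cu_0-E_cu_0\|\le C\big\|JU|u_0|\big\|,\label{eq:lin1}\\
\|\mathcal L_cu_0-E_cu_0-\mathcal S_cu_0\|\le C\big\|J^2U|u_0|\big\|.\label{eq:lin2}
\end{gather}
\end{proposition}

\begin{proof}
Uniqueness and \eqref{eq:lin0} follow from Gronwall's inequality. Let $u^{(0)}$ solve the problem with $K=0$. For $n\ge1$, let $u^{(n)}$ solve $(\p_t+X+c)u^{(n)}=Ku^{(n-1)}$ with zero data. By induction,
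\[
|u^{(n)}(t)|\le e^{2Rt}R^n\,(J^nU|u_0|)(t).
\]
Since $\|J^nw\|\le T^n\|w\|/n!$, the series $\sum_nu^{(n)}$ converges uniformly to a solution. The traces of $u^{(0)}$ and $u^{(1)}$ are $E_cu_0$ and $\mathcal S_cu_0$. Summing the above bounds gives \eqref{eq:lin1} and \eqref{eq:lin2}.
\end{proof}

\subsection{Forward problem for the nonlinear transport equation}
Let $G(p,z):=\sigma(p)z+N(p,z)$. As in \cite{LUZ}, problem \eqref{eq:main} is understood in integral form:
\begin{align}\label{eq:mild}
f=Uh+I(Kf-G(\cdot,f)).
\end{align}

\begin{proposition}\label{prop:forward}
Let $(\sigma,\mu,N)\in\mathcal C_R$ and $\|h\|\le\delta_0$. Then \eqref{eq:mild} has a unique solution on $[0,T+1]$ with $\|f\|\le1/(2R)$, and
\begin{align}\label{eq:short}
\|f\|\le C\|h\|,\qquad\|f(\theta)-U(\theta)h\|\le C\theta\|h\|.
\end{align}
If $h$ is supported over the ball $B(x_0,r)$, then $f(t)$ is supported over $B(x_0,r+t)$. The difference of two solutions of \eqref{eq:mild} bounded by $1/R$ solves \eqref{eq:linear} for some $c$ with $|c|\le2R$.
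\end{proposition}

\begin{proof}
Redefine $N$ to be constant in $z$ for $z\ge1/R$ and for $z\le-1/R$. Then $f\mapsto Kf-G(\cdot,f)$ is $3R$-Lipschitz in the supremum norm and vanishes at $0$. Picard iteration gives a unique solution, and $\|f(t)\|\le e^{3Rt}\|h\|\le1/(2R)$. So the modification of $N$ plays no role, and \eqref{eq:short} follows. The support property holds for each iterate. For the last claim, take $c$ to be the difference quotient of $G$ between the two solutions.
\end{proof}

For uniqueness we use only the part of the measurement on the image of \eqref{eq:exit}, namely
\[
\B(h)(p):=f(\tau_+(p),\phi_{\tau_+(p)}p),\qquad p\in SM .
\]
The coefficients do not depend on time, so $f(\cdot+\theta)$ is the solution with initial value $f(\theta)$. Its trace satisfies
\begin{align}\label{eq:shift}
f(\theta+\tau_+(p),\phi_{\tau_+(p)}p)=U(\theta)\B(h)(p)\qquad\hbox{if }\tau_-(p)>\theta .
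\end{align}

\subsection{Scattering from small sets}
For $p\in S\widetilde M$ and $w\in S_{\gamma_p(s)}\widetilde M$, let $\Psi_p(s,w):=\phi_{-s}(\gamma_p(s),w)$. Define a measure $\nu_p$ on $S\widetilde M$ by
\[
\int\psi\,d\nu_p:=\int_0^T\!\!\int\psi(\Psi_p(s,w))\,dw\,ds .
\]
It records the initial states that can reach the characteristic $s\mapsto(s,\phi_sp)$ with one collision. By \eqref{eq:single}, $|\mathcal S_cu_0(p)|\le C\int|u_0|\,d\nu_p$. The next lemma allows conjugate points.

\begin{lemma}\label{lem:small}
\emph{(i)} $\sup_{x_0\in\overline M}\|JU1_{B(x_0,r)}\|\to0$ as $r\to0$.

\emph{(ii)} Let $Y\subset SM$ be a compact null set and $Y^\eta$ its closed $\eta$-neighborhood. Then $\|J^2U1_{Y^\eta}\|\to0$ as $\eta\to0$.
\end{lemma}

\begin{proof}
Let $\Xi(s,w,r)$ be the base point of the unit vector $\xi:=\phi_{-r}(\gamma_p(s),w)$. Define a second measure by
\[
\int\psi\,d\nu_p':=\int_0^T\!\!\int\!\!\int_0^s\varrho_\psi(s-r,\Xi(s,w,r))\,dr\,dw\,ds,\qquad\varrho_\psi(t,x):=\int\psi(\phi_{-t}(x,v))\,dv .
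\]
Ignoring the loss of particles at $\p M$, we get $\|JU1_A\|\le\sup_p\nu_p(A)$ and $\|J^2U1_A\|\le\sup_p\nu_p'(A)$, with $p$ ranging over $S\widetilde M$. Both measures are weakly continuous in $p$, so their values on a compact set are upper semicontinuous in $p$. By Dini's theorem, and the compactness of $\overline M$ in case (i), it suffices to prove that
\[
\nu_p(S_{x_0}\widetilde M)=0\quad\hbox{and}\quad\nu_p'(Y)=0\qquad\hbox{for every }p\hbox{ and }x_0.
\]
The first variation formula for arc length gives
\begin{align}\label{eq:gauss}
\langle d\Xi,\xi\rangle=\langle\dot\gamma_p(s),w\rangle\,ds-dr .
\end{align}

Let $w(s)\neq\dot\gamma_p(s)$ be a parallel unit field along $\gamma_p$. By \eqref{eq:gauss}, the curve $s\mapsto\Xi(s,w(s),s)$ has nonzero velocity. It therefore passes through $x_0$ only finitely many times in $[0,T]$. Fubini's theorem gives $\nu_p(S_{x_0}\widetilde M)=0$.

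Next consider the map $(s,w,r)\mapsto(s-r,\Xi(s,w,r))$ between manifolds of dimension $d+1$. If $w\ne\dot\gamma_p(s)$, then by \eqref{eq:gauss} a vector in the kernel of its differential has $ds=dr=0$. This vector is zero unless $\Xi(s,w,r)$ is conjugate to $\gamma_p(s)$ along the connecting geodesic. For fixed $(s,w)$, that happens for finitely many $r\in(0,T]$. So the map is a local diffeomorphism almost everywhere, and preimages of null sets are null. By Liouville's theorem $\varrho_{1_Y}=0$ almost everywhere. Hence $\nu_p'(Y)=0$.
\end{proof}

\section{Inverse problem with all small initial data}\label{sec:all}

We first show that a perturbation of the initial value is observable if it is localized in $x$.

\begin{proposition}\label{prop:observe}
There is $r_0=r_0(M,T,R)>0$ with the following property. Let $(\sigma,\mu,N)\in\mathcal C_R$ and $\|h\|,\|h'\|\le\delta_0$. If $h-h'$ is supported over a ball $B\subset M$ of radius at most $r_0$, then
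\[
\|h-h'\|_{L^\infty}\le C\|\B(h)-\B(h')\|_{L^\infty(SB)} .
\]
\end{proposition}

\begin{proof}
After a change on a null set, $\|h-h'\|=\|h-h'\|_{L^\infty}$. By Proposition~\ref{prop:forward}, $\B(h)-\B(h')=\mathcal L_c(h-h')$ for some $c$. Thus \eqref{eq:lin1} gives
\[
e^{-2RT}|h-h'|\le|\B(h)-\B(h')|+C\|JU1_B\|\,\|h-h'\| .
\]
Take the essential supremum over $SB$. By Lemma~\ref{lem:small}(i), the last term can be absorbed if $r_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Uniqueness is the case $\mathcal E=0$, so it suffices to prove \eqref{eq:stability}. Through \eqref{eq:exit}, we also write $\mathcal D$ for $\B_1-\B_2$. Decrease $r_0$ so that balls of radius at most $r_0$ are normal, strictly convex and non-trapping. Put $r(x_0):=\frac13\min\{r_0,\dist(x_0,\p M)\}$. Call $h\in C_c^\infty(SM)$ a \emph{test datum} if $\|h\|<\delta$ and $h$ is supported over some ball $B(x_0,r(x_0))$.

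\smallskip
\noindent\textit{Step 1: The initial time derivative.}
Let $h$ be a test datum and $f_j$ the corresponding solutions. Since $\|h\|\le D\|Xh\|$, \eqref{eq:short} gives $\|f_j(\theta)-h\|\le C\theta\|Xh\|$. For small $\theta$, the functions $f_j(\theta)$ are therefore bounded by $\delta$. They are supported over $B:=B(x_0,2r(x_0))$. By \eqref{eq:shift}, on $SB$ we have
\[
\B_1(f_1(\theta))-\B_1(f_2(\theta))=\Delta_\theta\mathcal D(h)+\big(\mathcal D(h)-\mathcal D(f_2(\theta))\big).
\]
Now \eqref{eq:data} and Proposition~\ref{prop:observe} yield $\|f_1(\theta)-f_2(\theta)\|_{L^\infty}\le C\theta\mathcal E\|Xh\|$. On the other hand, by \eqref{eq:mild},
\[
\frac{f_j(\theta)-U(\theta)h}{\theta}=\frac1\theta\int_0^\theta U(s)\big(K_jh-G_j(\cdot,h)\big)\,ds+O(\theta\|Xh\|).
\]
This tends to $K_jh-G_j(\cdot,h)$ almost everywhere, by Lebesgue differentiation along geodesics. Hence
\begin{align}\label{eq:generator}
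\big|(G_1-G_2)(p,h(p))-(K_1-K_2)h(p)\big|\le C\mathcal E\|Xh\|
\end{align}
for almost every $p$. The set of test data is separable in the $C^1$ norm. So, outside one null set of points $p$, \eqref{eq:generator} holds for all test data at once.

\smallskip
\noindent\textit{Step 2: Separation of the coefficients.}
Fix such a point $p=(x_0,v)$ and let $r=r(x_0)$. For a unit vector $q$ over $B(x_0,r)$, let $y(q)$ be the point where its geodesic leaves this ball. Take $\chi\in C_c^\infty(B(x_0,r);[0,1])$ with $\chi(x_0)=1$ and $|\nabla\chi|\le C/r$. Given $b\in C^\infty(S_{x_0}M)$ with $\|b\|<\delta$, set
\[
h(q):=\chi(q)\,b\big(r^{-1}\exp_{x_0}^{-1}y(q)\big).
\]
This test datum equals $b$ on $S_{x_0}M$. Since $y$ is constant along geodesics, $\|Xh\|\le C\|b\|/r$.

Let $0<|z|<\delta$. For either sign, there are smooth $b_n$ with $b_n(v)=z$, $\|b_n\|=|z|$ and $b_n\to\pm z\operatorname{sgn}(\mu_1-\mu_2)(x_0,\cdot,v)$ in $L^1(S_{x_0}M)$. Applying \eqref{eq:generator} and choosing the sign suitably, we obtain
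\[
|(G_1-G_2)(p,z)|+|z|\int|\mu_1-\mu_2|(x_0,v',v)\,dv'\le C\mathcal E|z|/r .
\]
Divide by $|z|$. Letting $z\to0$ bounds $\sigma_1-\sigma_2$, and the bound for $N_1-N_2$ then follows by subtraction. This proves \eqref{eq:stability}.
\end{proof}

\section{Inverse problem with a single measurement}\label{sec:one}

Restricting the measurement, we assume in this section that $T=D$. We first construct $\mathcal R$. We then recover, in this order, the nonlinear exit maps along characteristics, the kernel, and finally $\sigma$ and $N$.

\subsection{Choice of the initial datum}
A \emph{probe} is a sequence $(\varphi_n,\theta_n)$ with $\varphi_n\in C_c(SM)$, $0\le\varphi_n\le2$ and $0<\theta_n\to0$. We say that $h\in\mathcal H$ \emph{contains} the probe if, along a subsequence, there are $a_n>0$ with
\begin{align}\label{eq:contains}
a_n\to0,\qquad\theta_n/a_n\to0,\qquad\|a_n^{-1}\Delta_{\theta_n}h-\Delta_{\theta_n}\varphi_n\|\to0 .
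\end{align}
This property is unchanged when $h$ is multiplied by a positive constant.

\begin{lemma}\label{lem:baire}
For every $h\in\mathcal H$, $\|\Delta_\theta h\|\to0$ as $\theta\to0$. The functions containing a given probe form a residual subset of $\mathcal H$. The same holds in the nonnegative cone of $\mathcal H$.
\end{lemma}

\begin{proof}
Smooth functions $h'\in\mathcal H$ are dense and satisfy $\|\Delta_\theta h'\|\le\theta\|Xh'\|$. This gives the first claim. For each $m$, the set
\[
\bigcup_{n\ge m}\big\{h\in\mathcal H:\ \|\theta_n^{-1/2}\Delta_{\theta_n}h-\Delta_{\theta_n}\varphi_n\|<1/m\big\}
\]
is open. For smooth $h'$, it contains $h'+\theta_n^{1/2}\varphi_n$ for all large $n$, so it is dense. Every $h$ in the intersection over $m$ satisfies \eqref{eq:contains} with $a_n=\theta_n^{1/2}$. Since $\varphi_n\ge0$, the argument also works in the cone.
\end{proof}

We use two countable families of probes.

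\smallskip
\noindent\textit{Oscillating probes.}
Fix a countable family of cutoffs $\chi\in C_c^\infty(M;[0,1])$ such that every $x\in M$ admits members that equal $1$ near $x$ and have support of arbitrarily small diameter. For each $\chi$, let $\theta_n:=1/n$ and $\varphi_n:=\chi\sin^2(\pi n\tau_+/2)$. Since $\tau_+(\phi_{-\theta}p)=\tau_+(p)+\theta$,
\begin{align}\label{eq:osc}
\|\Delta_{\theta_n}\varphi_n-\chi\cos(\pi n\tau_+)\|\to0 .
\end{align}

\smallskip
\noindent\textit{Focusing probes.}
Fix a countable dense set of points $(x_0,w_0,v_0)\in SM^2$ with $w_0\ne\pm v_0$. For one such point, put $p_0:=(x_0,v_0)$, $\Psi:=\Psi_{p_0}$ and $\nu:=\nu_{p_0}$. Identify the unit spheres along $\gamma_{p_0}$ with $S_{x_0}M$ by parallel transport. For small $\eps>0$, set
\[
Y:=\{\Psi(s,w):\ 0\le s\le\eps,\ |w-w_0|\le\eps\}.
\]
This compact set lies within distance $O(\eps)$ of $(x_0,w_0)$. It is null because $d<2d-1$.

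\begin{lemma}\label{lem:focus}
For small $\eps$, the sets $\phi_tY$, $|t|\le3\eps$, are pairwise disjoint, and $\nu(Y)\le C\eps^d$. Here $C$ may depend on $(x_0,w_0,v_0)$ but not on $\eps$.
\end{lemma}

\begin{proof}
The differential of $\phi_s$ sends $\p_s\Psi(s,w)$ to the horizontal lift of $v_0-w$, and sends the $w$-derivatives of $\Psi$ onto the vertical space. So $\Psi$ is an immersion on $\{w\ne v_0\}$. The vectors $w_0$ and $v_0-w_0$ are independent. Hence $(t,s,w)\mapsto\phi_t\Psi(s,w)$ is an immersion at $(0,0,w_0)$, and is injective near that point. This proves the first claim.

Since $\Psi(s,v_0)=p_0\ne(x_0,w_0)$ for all $s$, the preimage of $Y$ in $[0,T]\times S_{x_0}M$ lies in a fixed compact subset of $\{w\ne v_0\}$ when $\eps$ is small. Cover that subset by finitely many sets on which $\Psi$ is bi-Lipschitz. Then $\nu(Y)$ is at most a constant times the $d$-dimensional Hausdorff measure of $Y$, which is $O(\eps^d)$.
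\end{proof}

By disjointness, $\nu(\phi_tY)=0$ for all but countably many $t\in[-3\eps,3\eps]$. We can therefore choose $\rho\in(\eps,2\eps)$, and then $\theta_n\in(0,\eps)$ tending to $0$, such that
\[
\nu(\phi_tY)=0\qquad\hbox{for }t\in\mathcal T_n:=\{\rho,\,-\rho,\,\theta_n,\,\theta_n+\rho,\,\theta_n-\rho\}.
\]
Write $\psi^t:=\psi\circ\phi_{-t}$. Choose $\psi_n\in C_c(SM;[0,1])$ equal to $1$ on $Y$ and supported in $Y^{\eps/n}$, with support so close to $Y$ that
\begin{align}\label{eq:psi}
\int\psi_n\,d\nu<\nu(Y)+\frac1n,\qquad\int\psi_n^t\,d\nu<\frac1n\quad\hbox{for }t\in\mathcal T_n .
\end{align}
The probe is $(\varphi_n,\theta_n)$ with $\varphi_n:=\psi_n+\psi_n^\rho$. For small $\eps$, all these supports stay away from $\p M$. So $U(t)\psi_n=\psi_n^t$ for $0\le t\le3\eps$, and
\begin{align}\label{eq:four}
-\Delta_{\theta_n}\varphi_n=\psi_n+\psi_n^\rho-\psi_n^{\theta_n}-\psi_n^{\rho+\theta_n}.
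\end{align}
Particles from $Y$ meet the characteristic of $p_0$ before time $\eps$. If there are conjugate points, they may meet it again later. The second copy $\psi_n^\rho$ will cancel these later contributions.

\smallskip
We fix one focusing probe for each chosen $(x_0,w_0,v_0)$ and each sufficiently small rational $\eps$. Let $\mathcal R$ be the set of $h\in\mathcal H$ that contain all the oscillating and focusing probes. It depends only on $M$, and it is residual by Lemma~\ref{lem:baire}.

\subsection{Linearization by time shifts}
For the rest of this section, let $(\sigma_j,\mu_j,N_j)\in\mathcal C_R^\omega$, and let $h\in\mathcal R$ satisfy $\|h\|\le\delta_1$ and $\A_1(h)=\A_2(h)$. The number $\delta_1\le\delta_0$ will be decreased finitely many times, depending only on $M$ and $R$. Let $f_j$ be the solutions, and put
\[
c_j:=\p_zG_j(\cdot,f_j),\qquad\omega(\theta):=\theta+\|\Delta_\theta h\|.
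\]
By Lemma~\ref{lem:baire}, $\omega(\theta)\to0$ as $\theta\to0$. We write $\mathcal L_j,E_j,\mathcal S_j,e_j$ for the objects of Section~\ref{sec:prelim} associated with $(c_j,\mu_j)$.

For $0<\theta\le1$, the function $u_j^\theta:=f_j(\cdot+\theta)-f_j$ solves \eqref{eq:linear} with the potential
\[
c_j^\theta:=\int_0^1\p_zG_j(\cdot,f_j+\lambda u_j^\theta)\,d\lambda.
\]
By Cauchy's estimate, $\p_z^2G_j$ is bounded for $|z|\le1/(2R)$. Hence \eqref{eq:short} and \eqref{eq:lin0} give
\begin{align}\label{eq:modulus}
\|u_j^\theta(0)-\Delta_\theta h\|\le C\theta,\qquad\|u_j^\theta\|+\|c_j^\theta-c_j\|+\|c_j(\cdot+\theta)-c_j\|\le C\omega(\theta).
\end{align}
In particular, $f_j$ is uniformly continuous in $t$, and $\B_j(h)$ is continuous along every geodesic. So there is a union of geodesics $\mathcal G\subset SM$ of full measure such that $\B_1(h)=\B_2(h)$ at \emph{every} point of $\mathcal G$.

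\begin{lemma}\label{lem:linearize}
If $h$ contains the probe $(\varphi_n,\theta_n)$, then along the corresponding subsequence
\[
\sup\big\{|(\mathcal L_1-\mathcal L_2)\Delta_{\theta_n}\varphi_n(p)|:\ p\in\mathcal G,\ \tau_-(p)>\theta_n\big\}\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, the trace of $a_n^{-1}u_j^{\theta_n}$ associated with such a point $p$ is $a_n^{-1}\Delta_{\theta_n}\B_j(h)(p)$. This does not depend on $j$. By \eqref{eq:contains}, \eqref{eq:modulus} and \eqref{eq:lin0}, the same trace equals $\mathcal L_j\Delta_{\theta_n}\varphi_n(p)+o(1)$, uniformly in $p$.
\end{proof}

\subsection{Recover the exit maps}
We freeze the scattering term $k_j:=K_jf_j$. For $p\in SM$ and $z\in\mathbb C$, consider
\begin{align}\label{eq:ode}
\dot Z_j(s)=-G_j(\phi_sp,Z_j(s))+k_j(s,\phi_sp),\qquad Z_j(0)=z,\qquad0\le s\le\tau_+(p).
\end{align}
As long as $|Z_j|<1/R$, we have
\begin{align}\label{eq:speed}
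|\dot Z_j|\le C_0(|Z_j|+\|h\|).
\end{align}
So there is $r_1=r_1(M,R)>0$ such that $|Z_j|\le1/(2R)$ whenever $|z|<r_1$ and $\delta_1\le r_1/2$. We assume the latter. The \emph{exit map} $\Phi_j(p,z):=Z_j(\tau_+(p))$ is bounded and holomorphic in $|z|<r_1$. For $z=h(p)$ we have $Z_j(s)=f_j(s,\phi_sp)$, so
\begin{align}\label{eq:jets}
\Phi_j(p,h(p))=\B_j(h)(p),\qquad\p_z\Phi_j(p,h(p))=E_j(p).
\end{align}

\begin{proposition}\label{prop:exit}
$\Phi_1(p,z)=\Phi_2(p,z)$ for all $p\in\mathcal G$ and $|z|<r_1$. In particular, $E_1=E_2$ on $\mathcal G$.
\end{proposition}

\begin{proof}
Let $0<\theta<\min\{1,\tau_-(p)\}$, and shift by $\theta$ the solution of \eqref{eq:ode} that starts at $(\phi_{-\theta}p,z)$. It solves \eqref{eq:ode} at $p$, with initial value $z+O(\theta)$ and with $k_j$ replaced by $k_j+K_ju_j^\theta$. Gronwall's inequality, \eqref{eq:lin1} and \eqref{eq:modulus} give
\begin{align}\label{eq:slow}
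|\Phi_j(\phi_{-\theta}p,z)-\Phi_j(p,z)|\le C\theta+C\big\|J|u_j^\theta|\big\|\le C\theta+C\big\|JU|\Delta_\theta h|\big\| .
\end{align}
By Cauchy's estimate, $\p_z^m\Phi_j$ obeys the same bound for $|z|\le r_1/2$, with a constant $C_m$. In particular, these derivatives are continuous along geodesics.

Let $\Theta:=\Phi_1-\Phi_2$. We prove by induction on $m$ that $\p_z^m\Theta(p,h(p))=0$ for all $p\in\mathcal G$. The case $m=0$ follows from \eqref{eq:jets}. Assume the claim for $m$ and fix $p=(x,v)\in\mathcal G$. Take an oscillating probe with $\chi=1$ near $x$, and pass to its subsequence. Choose $p_n\to p$ on the geodesic of $p$ with $n\tau_+(p_n)\in2\mathbb Z$, and let $q_n:=\phi_{-\theta_n}p_n$. By \eqref{eq:contains} and \eqref{eq:osc},
\[
h(q_n)-h(p_n)=a_n(1+o(1)),\qquad\theta_n+\big\|JU|\Delta_{\theta_n}h|\big\|\le a_n(\|JU\chi\|+o(1)).
\]
The induction hypothesis at $q_n$, together with \eqref{eq:slow}, gives
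\[
|\p_z^m\Theta(p_n,h(q_n))|\le C_ma_n(\|JU\chi\|+o(1)).
\]
The induction hypothesis at $p_n$, together with Taylor's formula, gives
\[
\p_z^m\Theta(p_n,h(q_n))=a_n\,\p_z^{m+1}\Theta(p_n,h(p_n))+o(a_n).
\]
Letting $n\to\infty$, we find $|\p_z^{m+1}\Theta(p,h(p))|\le C_m\|JU\chi\|$. By Lemma~\ref{lem:small}(i), the right-hand side tends to $0$ as the support of $\chi$ shrinks. This completes the induction. The holomorphic function $\Theta(p,\cdot)$ vanishes to infinite order at $h(p)$, so it is zero.
\end{proof}

\subsection{Recover $\mu$}

\begin{proposition}\label{prop:mu}
If $\mu_1-\mu_2$ is continuous at almost every point, then $\mu_1=\mu_2$ almost everywhere.
\end{proposition}

\begin{proof}
Suppose not. Then $\mu_1-\mu_2$ is nonzero at a point of continuity. After exchanging the indices if necessary, $\mu_1-\mu_2\ge\kappa>0$ on a nonempty open set $O\subset SM^2$. Take a focusing probe with $(x_0,w_0,v_0)\in O$ and small $\eps$, and pass to its subsequence. In this proof, constants may depend on $(x_0,w_0,v_0)$, but not on $\eps$ or $n$.

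\smallskip
\noindent\textit{Step 1: Choice of two characteristics.}
The set $\mathcal G$ is dense, each $\psi_n$ is continuous, and $\psi_n=1$ on $Y$. We can therefore choose $p_n\in\mathcal G$ with $p_n\to p_0$ such that \eqref{eq:psi} holds with $\nu_{p_n}$ in place of $\nu$ in the integrals, and
\begin{align}\label{eq:lower}
\int_0^\rho\!\!\int\psi_n(\Psi_{p_n}(s,w))\,dw\,ds\ge C^{-1}\eps^d .
\end{align}
Let $p_n':=\phi_\rho p_n\in\mathcal G$. We apply Lemma~\ref{lem:linearize} at $p_n$ and $p_n'$, and expand by \eqref{eq:lin2}.

The function \eqref{eq:four} is supported near $(x_0,w_0)$, while $p_n$ and $p_n'$ are near $(x_0,v_0)$. So the ballistic terms vanish. The supports of \eqref{eq:four} shrink to the compact null set $Y\cup\phi_\rho Y$. So the remainders in \eqref{eq:lin2} tend to $0$, by Lemma~\ref{lem:small}(ii). Finally, $\Psi_{p_n'}(s-\rho,w)=\phi_\rho\Psi_{p_n}(s,w)$, whence
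\[
|\mathcal S_j\psi_n^t(p_n)|\le C\int\psi_n^t\,d\nu_{p_n},\qquad|\mathcal S_j\psi_n^t(p_n')|\le C\int\psi_n^{t-\rho}\,d\nu_{p_n}.
\]
By \eqref{eq:psi}, at each of the two points three of the four terms of \eqref{eq:four} contribute $O(1/n)$. What remains is
\begin{align}\label{eq:two}
(\mathcal S_1-\mathcal S_2)\psi_n(p_n)\to0,\qquad(\mathcal S_1-\mathcal S_2)\psi_n^\rho(p_n')\to0 .
\end{align}

\smallskip
\noindent\textit{Step 2: Cancellation of the late collisions.}
We have $U(s-\rho)\psi_n^\rho=U(s)\psi_n$ for $s\ge\rho$. Hence $\mathcal S_j\psi_n^\rho(p_n')$ is the integral \eqref{eq:single} for $\mathcal S_j\psi_n(p_n)$, restricted to $s\ge\rho$, with $e_j(p_n,s,w)$ replaced by $e_j(p_n',s-\rho,w)$. In the exponent of the latter factor, the interval $0\le r\le\rho$ is omitted and $c_j(r,\cdot)$ is replaced by $c_j(r-\rho,\cdot)$. By \eqref{eq:modulus}, the two factors differ by $O(\omega(\rho))$. For $s\le\rho$, we have $e_j(p_n,s,w)=E_j(p_n)+O(\rho)$. By \eqref{eq:psi} and Lemma~\ref{lem:focus}, $\int\psi_n\,d\nu_{p_n}\le C\eps^d$ for large $n$. Therefore
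\begin{multline*}
\mathcal S_j\psi_n(p_n)-\mathcal S_j\psi_n^\rho(p_n')\\
=E_j(p_n)\int_0^\rho\!\!\int\mu_j(\gamma_{p_n}(s),w,\dot\gamma_{p_n}(s))\,\psi_n(\Psi_{p_n}(s,w))\,dw\,ds+O(\omega(\rho)\eps^d).
\end{multline*}
For small $\eps$ and large $n$, the argument of $\mu_j$ lies in $O$ wherever $\psi_n(\Psi_{p_n}(s,w))\neq0$ in this integral. By Proposition~\ref{prop:exit}, $E_1(p_n)=E_2(p_n)\ge e^{-2RT}$. Subtract the identities for $j=1,2$, and use \eqref{eq:lower} and \eqref{eq:two}. Letting $n\to\infty$, we get $\kappa\le C\omega(\rho)$. Since $\rho<2\eps$, this is false for small $\eps$.
\end{proof}

\subsection{Recover $\sigma$ and the nonlinear term}
The exit maps still involve the unknown terms $k_j$. We control $k_1-k_2$ by an integral of $G_1-G_2$, and conversely. The smallness of $h$ then closes the estimate.

\begin{proposition}\label{prop:G}
If $\mu_1=\mu_2$ almost everywhere and $\delta_1=\delta_1(M,R)$ is small enough, then $G_1(p,\cdot)=G_2(p,\cdot)$ on $|z|<1/R$ for almost every $p$.
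\end{proposition}

\begin{proof}
We choose the same representative for $\mu_1$ and $\mu_2$. Proposition~\ref{prop:exit} holds for any choice. Let $m:=\|f_1-f_2\|_{L^\infty(SM_T)}$. Since $f_j$ is continuous in $t$, for almost every $p$ we have $|k_1-k_2|(t,p)\le Rm$ for all $t\in[0,T]$. After removing a null set of geodesics from $\mathcal G$, this holds at almost every point of each geodesic in $\mathcal G$. Set
\[
\Gamma(p,z):=\int_0^{\tau_+(p)}(G_1-G_2)(\phi_sp,z)\,ds .
\]
This function is bounded, holomorphic in $|z|<1/R$, and zero at $z=0$. It satisfies $X\Gamma=G_2-G_1$.

Let $Z_j$ solve $\dot Z_j=-G_j(\cdot,Z_j)+k_j$ along a common characteristic, with $|Z_j|\le1/(2R)$. Put $y:=Z_1-Z_2-\Gamma(\cdot,Z_2)$. Differentiating the power series of $\Gamma$ term by term, we obtain almost everywhere
\[
\dot y=-\big(G_1(\cdot,Z_1)-G_1(\cdot,Z_2)\big)-\p_z\Gamma(\cdot,Z_2)\dot Z_2+k_1-k_2 .
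\]
With \eqref{eq:speed}, this gives
\begin{align}\label{eq:y}
|\dot y|\le C\Big(|y|+|\Gamma(\cdot,Z_2)|+(|Z_2|+\|h\|)\,|\p_z\Gamma(\cdot,Z_2)|+|k_1-k_2|\Big).
\end{align}

\smallskip
\noindent\textit{Step 1: $\Gamma$ is controlled by $m$.}
Take the solutions of \eqref{eq:ode} with $p\in\mathcal G$ and $|z|<r_1$. Then $y(0)=-\Gamma(p,z)$, and $y(\tau_+(p))=0$ by Proposition~\ref{prop:exit}. For any $b\ge\|h\|$, Gronwall's inequality gives
\begin{align}\label{eq:volterra}
|\Gamma(p,z)|\le C_1m+C_1\int_0^{\tau_+(p)}\Big(|\Gamma|+(|Z_2(s)|+b)|\p_z\Gamma|\Big)(\phi_sp,Z_2(s))\,ds,
\end{align}
with $C_1$ independent of $b$. We absorb the loss of a derivative with a Nagumo norm. Put
\[
\beta:=\max\{2C_0,18C_1\},\qquad b:=\tfrac12r_1e^{-\beta D-1},\qquad\ell(p,z):=\log\frac{r_1}{|z|+b}-\beta\tau_+(p),
\]
and assume $\delta_1\le b$. Note that $\ell>0$ implies $|z|<r_1$, and that $\ell\le\log(r_1/b)$. So
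\[
\mathcal N:=\sup\big\{\ell(p,z)\,e^{-\beta\tau_+(p)}|\Gamma(p,z)|:\ p\in\mathcal G,\ \ell(p,z)>0\big\}<\infty .
\]
If $\ell=\ell(p,z)>0$ and $|z'-z|\le(|z|+b)\ell/2$, then $\ell(p,z')\ge\ell/2$. Cauchy's estimate on this disc gives
\[
(|z|+b)\,|\p_z\Gamma(p,z)|\le4\mathcal Ne^{\beta\tau_+(p)}\ell^{-2}.
\]
By \eqref{eq:speed}, $\ell(\phi_sp,Z_2(s))\ge\ell+\beta s/2$. Hence the integral in \eqref{eq:volterra} is at most
\[
\mathcal Ne^{\beta\tau_+(p)}\int_0^\infty\Big(\frac{e^{-\beta s}}{\ell}+\frac4{(\ell+\beta s/2)^2}\Big)ds=\frac{9\,\mathcal Ne^{\beta\tau_+(p)}}{\beta\ell}.
\]
It follows that $\mathcal N\le C_1m\log(r_1/b)+\mathcal N/2$, so $\mathcal N\le Cm$. For $|z|\le b$ we have $\ell\ge1$, and thus $|\Gamma|\le Cm$. Since $\Gamma(p,0)=0$, Cauchy's estimate yields
\begin{align}\label{eq:Gamma}
|\p_z\Gamma(p,z)|\le Cm,\qquad|\Gamma(p,z)|\le Cm|z|\qquad\hbox{for }p\in\mathcal G,\ |z|\le b/2 .
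\end{align}

\smallskip
\noindent\textit{Step 2: $m=0$.}
Now let $Z_j$ be the restriction of $f_j$ to a characteristic in $\mathcal G$. The characteristic starts at $t=0$ or on $\p_-SM_T$, and $Z_1=Z_2$ at its starting point. We have $|Z_2|\le C\delta_1\le b/2$ if $\delta_1$ is small. By \eqref{eq:Gamma}, initially $|y|\le C\delta_1m$. By \eqref{eq:y} and \eqref{eq:Gamma},
\[
|\dot y|\le C\big(|y|+\delta_1m+|k_1-k_2|\big).
\]
Therefore
\[
|f_1-f_2|\le C\delta_1m+CJ|f_1-f_2|\qquad\hbox{almost everywhere in }SM_T .
\]
Iterating, we get $m\le C\delta_1m$ with $C$ independent of $\delta_1$. So $m=0$ if $\delta_1$ is small. By \eqref{eq:Gamma}, all Taylor coefficients of $\Gamma(p,\cdot)$ vanish for $p\in\mathcal G$. Differentiating them along geodesics proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The set $\mathcal R$ has the required properties by Lemma~\ref{lem:baire}. Proposition~\ref{prop:mu} gives $\mu_1=\mu_2$, and Proposition~\ref{prop:G} then gives $G_1=G_2$. Since $\sigma_j=\p_zG_j(\cdot,0)$, we conclude that $\sigma_1=\sigma_2$ and $N_1=N_2$.
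\end{proof}

\section{Non-uniqueness in the Euclidean space}\label{sec:counter}

Let $M$ be the unit ball and $N=0$. We construct a kernel that turns particles approaching the center into particles leaving it. A change of $\sigma$ then affects the ballistic and the scattered flux, and we make the two effects cancel.

Write $x^\perp:=x-(x\cdot v)v$ and
\[
\tau:=\tau_-(x,v)=x\cdot v+\sqrt{1-|x^\perp|^2}.
\]
Fix a small $\eta>0$, and choose $m_1,m_2,\chi\in C_c^\infty(SM;[0,1])$ such that
\begin{itemize}
\item $\{m_1>0\}=\{0.7<\tau<0.8,\ \eta<|x^\perp|<3\eta\}$;
\item $\chi=1$ on $\supp m_1$, and $\supp\chi\subset\{0.65\le\tau\le0.85,\ |x^\perp|\le4\eta\}$;
\item $m_2=1$ on $\{\tau=1.25,\ |x^\perp|\le4\eta\}$, and $\supp m_2\subset\{\tau\ge1\}$.
\end{itemize}
Let $\zeta\in C^\infty([0,\infty))$ be positive on $(0,\infty)$ and equal to $1$ on $[0.1,\infty)$. For $\eps>0$, set
\[
\mu(x,v',v):=\eps\,m_1(x,v')\,m_2(x,v),\qquad h_0:=\zeta(\tau)-\chi\ge0 .
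\]
For bounded functions $H$ and $E$ on $SM$, define
\[
\mathcal Q(H,E)(x,v):=\int_0^{\tau_+(x,v)}(m_2E)(x+sv,v)\,\langle m_1U(s)H\rangle(x+sv)\,ds .
\]
The integrand vanishes for $s\ge0.8$. So $\mathcal Q(H,E)$ is supported in the compact set
\[
W:=\bigcup_{0\le s\le0.8}\phi_{-s}(\supp m_2)\subset SM\cap\{\tau\ge0.2\}.
\]

\begin{lemma}\label{lem:explicit}
Let $E>0$, with $E-1\in C_c^1(SM)$, be equal to a constant $a$ on $\supp m_1$. Let $\sigma:=XE/E$. Then the solution with initial value $h$ vanishes for $t\ge\tau$, and
\[
\B(h)=Eh+\frac\eps a\,\mathcal Q(Eh,E).
\]
\end{lemma}

\begin{proof}
We have $(\p_t+X)(Ef)=\frac\eps aEm_2\langle m_1Ef\rangle$. The right-hand side vanishes on $\{\tau\le1\}$, so $Ef=U(Eh)$ on this set, which contains $\supp m_1$. Hence
\[
Ef=U(Eh)+\frac\eps a\,I\big(Em_2\langle m_1U(Eh)\rangle\big).
\]
The last source term is supported in $\{t\le0.8,\ \tau\ge1\}$, and $t-\tau$ is constant along characteristics. So $f=0$ for $t\ge\tau$. Since $E=1$ near the boundary, taking traces gives the formula.
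\end{proof}

\begin{lemma}\label{lem:positive}
The function $\langle m_1U(t)\zeta(\tau)\rangle(x)$ is smooth in $(t,x)$ for $t\ge0$. If $\eta$ is small, then $\mathcal Q(h_0,1)>0$ on $\supp\chi$.
\end{lemma}

\begin{proof}
For fixed $x$, $\tau$ is a function of $x\cdot v$ with positive derivative, and the gradient of $x\cdot v$ on the sphere is $x^\perp$. So $(x,v)\mapsto(x,\tau)$ is a submersion on $\supp m_1$. The push-forward of $m_1\,dv$ under $\tau$ therefore has a smooth compactly supported density $n(x,\lambda)$. The function in question equals $\int_0^\infty\zeta(\lambda)n(x,\lambda+t)\,d\lambda$, which is smooth.

Let $(x,v)\in\supp\chi$, $s:=1.25-\tau(x,v)\in[0.4,0.6]$ and $y:=x+sv$. Then $m_2(y,v)=1$ and $|y|=0.25+O(\eta^2)$. Choose a unit vector $w$ with $y\cdot w<0$ and $|y-(y\cdot w)w|=2\eta$. Then $\tau(y,w)=0.75+O(\eta^2)$, so $m_1(y,w)>0$. Moreover $\tau(y-sw,w)\in(0.1,0.4)$, and $h_0=1$ for such values of $\tau$. Thus the nonnegative integrand of $\mathcal Q(h_0,1)(x,v)$ is positive near $(s,w)$.
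\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\mathcal F$ be the Banach space of $C^{k+1}$ functions supported in $W$. For $F\in\mathcal F$, put $h:=h_0+\chi F$, and consider the equation
\begin{align}\label{eq:fixed}
F=\eps\Big(\mathcal Q(h,1)-\tfrac12\,\mathcal Q(h+F,1+F)\Big).
\end{align}
Both $h$ and $h+F$ have the form $\zeta(\tau)+H$ with $H\in C_c^{k+1}(SM)$. For such $H$, extended by zero, $U(t)H(x,v)=H(x-tv,v)$. Together with the first part of Lemma~\ref{lem:positive}, this shows that the bracket in \eqref{eq:fixed} is a continuous polynomial map of degree at most two from $\mathcal F$ to $\mathcal F$. For small $\eps$, the contraction principle on the unit ball of $\mathcal F$ gives a solution, and
\[
F=\tfrac\eps2\,\mathcal Q(h_0,1)+O(\eps^2)\qquad\hbox{in }\mathcal F .
\]
By Lemma~\ref{lem:positive} and compactness, we may fix $\eps$ so small that $F>0$ on $\supp\chi$ and $\|F\|<1$. Since $\zeta(\tau)=1$ on $W\cup\supp\chi$, both $h$ and $h+F$ are positive in $SM$.

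Set $E:=1+F/h>0$. Then $E-1\in C_c^{k+1}(SM)$ and $Eh=h+F$. On $\supp m_1$ we have $h=F$, so $E=2$. On $\supp m_2$ we have $h=1$, so $E=1+F$. Let $\sigma_1:=XE/E$ and $\sigma_2:=0$. These differ, because $E$ takes both values $1$ and $2$ on some line. By Lemma~\ref{lem:explicit} and \eqref{eq:fixed},
\[
\B_1(h)=h+F+\tfrac\eps2\,\mathcal Q(h+F,1+F)=h+\eps\,\mathcal Q(h,1)=\B_2(h).
\]
Both solutions vanish for $t\ge\tau$, so their outgoing traces agree for all $t>0$.

Adding a constant $\lambda$ to both $\sigma_j$ multiplies both solutions by $e^{-\lambda t}$. For large $\lambda$ we obtain $\sigma_j\ge\sup\mu$. If $\zeta\equiv1$, then $h-1\in C_c^{k+1}(SM)$ and $\min h>0$. If instead $\zeta(0)=0$, then $h\in\mathcal H$.
\end{proof}

\end{document}
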